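\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HFa}{\widehat{HF}}
\newcommand{\SFH}{SFH}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\spinc}{\mathfrak s}
\newcommand{\x}{\mathbf x}
\newcommand{\Lint}{\mathcal L^{\circ}}
\newcommand{\tr}{\pi^{!}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\widetilde}

\title[Toroidal links and L-spaces]{Cyclic branched covers of toroidal links and L-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if $L$ is a prime, oriented, toroidal link in an integer homology three-sphere, then its $n$-fold cyclic branched cover is not an L-space for any $n\geq 2$. This settles the Floer-homological part of a conjecture of Boyer, Gordon and Hu, which they had established for satellite links and for $n$ of the form $2^k$ or $3\cdot 2^k$. The proof makes the deck transformations act freely by performing large surgeries on the branch locus. We control the effect of these surgeries by comparing the surgery exact sequence with Turaev's torsion, and then apply a fixed point formula. As an application, a prime link in the three-sphere with an L-space cyclic branched cover is either hyperbolic or an $ADE$ link.
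\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

In~\cite{OS}, Ozsv\'ath and Szab\'o established two basic tools for studying Heegaard Floer homology. The surgery exact sequence bounds its rank from above, and the identification of its Euler characteristic with Turaev's torsion bounds its rank from below. The purpose of the present paper is to use these two bounds together in the presence of a cyclic group action.

We work throughout with coefficients in $\F=\Z/2\Z$. An {\em L-space} is a rational homology three-sphere $Y$ with $\dim\HFa(Y)=|H_1(Y;\Z)|$. Many L-spaces arise as branched covers. For an oriented link $L$ in an integer homology three-sphere $W$, let $\Sigma_n(L)$ denote the $n$-fold cyclic branched cover determined by sending each oriented meridian to $1\in\Z/n\Z$. For example, $\Sigma_2(L)$ is an L-space when $L\subset S^3$ is non-split and alternating~\cite{OSBranched}.

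We call $L$ {\em prime} if its exterior is irreducible and each sphere meeting $L$ transversally in two points bounds a ball which meets $L$ in an unknotted arc. We call $L$ {\em toroidal} if its exterior contains an essential torus, i.e.\ one which is incompressible and not boundary-parallel. Menasco~\cite{Menasco} showed that a prime alternating link is never toroidal.

Gordon and Lidman~\cite{GL} conjectured that every cyclic branched cover of a prime satellite knot has a left-orderable fundamental group and a co-oriented taut foliation. Boyer, Gordon and Hu extended this conjecture to all prime, oriented, toroidal links in $S^3$~\cite[Conjecture 2.11]{BGH}. In particular, none of these covers should be an L-space. They proved this last assertion in two cases: when an essential torus has all of $L$ on one side~\cite[Theorem 2.10]{BGH}, and when $n=2^k$ or $3\cdot 2^k$~\cite[Theorem 2.13]{BGH}. We prove it in general:

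\begin{theorem}
\label{thm:Main}
Let $L$ be a prime, oriented, toroidal link in an integer homology three-sphere. Then, for every $n\geq 2$, the manifold $\Sigma_n(L)$ is not an L-space.
\end{theorem}

Recall that the {\em $ADE$ links} are the torus links $T(2,m)$ and the pretzel links $P(-2,2,m)$, $P(-2,3,3)$, $P(-2,3,4)$ and $P(-2,3,5)$. Combining Theorem~\ref{thm:Main} with the results of~\cite{BGHSeifert} on Seifert links, we obtain the following generalization of Menasco's theorem.

\begin{cor}
\label{cor:ADE}
Let $L\subset S^3$ be a non-trivial, prime, oriented link, and suppose that $\Sigma_n(L)$ is an L-space for some $n\geq 2$. Then either $L$ is hyperbolic, or it is an $ADE$ link up to orientations and mirror image.
\end{cor}

Boileau, Boyer and Gordon conjectured that the $ADE$ links are the only prime, fibered, strongly quasipositive links for which some $\Sigma_n(L)$ is an L-space; see~\cite{BBG} and~\cite[Section 1]{BGHSeifert}. This is known for Seifert links~\cite{BGHSeifert}, so Theorem~\ref{thm:Main} reduces it to the case of hyperbolic links.

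We begin in Section~\ref{sec:Fillings} with the L-space gluing theorem. It reduces Theorem~\ref{thm:Main} to finding a single slope, on the preimage of the essential torus, which is a limit of non-L-space filling slopes for both of the pieces which that torus bounds. We also record there a convexity property of the torsion which holds at all other slopes.

In Section~\ref{sec:Surgeries}, we consider surgery with a large coefficient $N$ on a link in a sutured manifold. We show that if the original manifold has the simplest possible Floer homology, then the upper bound from the exact sequence and the lower bound from the Euler characteristic agree to leading order in $N$. It follows that the Floer homology of the surgered manifold has dimension at most one in almost every $\SpinC$ structure.

In Section~\ref{sec:Lefschetz}, we give a fixed point formula for unbranched cyclic covers. In a $\SpinC$ structure where the Floer homology has dimension at most one, it shows that the torsion of the cover is congruent modulo two to the torsion of the quotient. There is no restriction on the degree of the cover.

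These results are combined in Section~\ref{sec:Slopes}. To state the outcome, let $V$ be an integer homology solid torus. Fix a basis $\ell,m$ for $H_1(\partial V;\Z)$ in which $\ell$ is null-homologous in $V$. Let $L\subset V$ be a non-empty oriented link, and let
$$\Psi\colon H_1(V-L;\Z)\longrightarrow\Z$$
be a homomorphism sending each oriented meridian to $1$. Write $u=\Psi(\ell)$ and $v=\Psi(m)$. Up to sign, $u$ is the total winding number of $L$ in $V$. Let $X$ be the $n$-fold cyclic branched cover of $V$ determined by the reduction of $\Psi$ modulo $n$. When $\gcd(u,v,n)=1$, the boundary of $X$ is connected, and we identify $H_1(\partial X;\Z)$ with the subgroup of $H_1(\partial V;\Z)$ on which $\Psi$ is divisible by $n$.

\begin{theorem}
\label{thm:Slope}
Suppose that $n\geq 2$, $\gcd(u,v,n)=1$, and $(n-1)u>n$. Then, for each $k\in\Z$, the slope of the class
$$\delta=(n-1)(um-v\ell)+n(k\ell-m)\in H_1(\partial X;\Z)$$
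is not in the interior of the set of L-space filling slopes of $X$.
\end{theorem}

This is sharp. If $V$ is a solid torus, $L$ is the closure of the braid $\sigma_1\cdots\sigma_{u-1}$, and $v=0$, then $X$ is the exterior of the $(n,u)$ torus knot. In this case $(n-1)u-n=2g-1$, where $g$ is the genus of that knot, and one of the above slopes is an endpoint of the interval of L-space surgeries.

We deduce Theorem~\ref{thm:Main} and its corollary in Section~\ref{sec:Applications}.

\subsection{Relationship with earlier work}

The strategy of matching slopes across the torus is that of Boyer, Gordon and Hu~\cite{BGH}. It rests on the work of J.~and S.~Rasmussen~\cite{RR} and of Hanselman, Rasmussen and Watson~\cite{HRW}. Our contribution is Theorem~\ref{thm:Slope}. The comparison in Section~\ref{sec:Surgeries} is modelled on~\cite[Theorem 1.8]{OS}, where the exact sequence and the torsion are used to study the growth of Floer homology under $1/n$ surgery.

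The congruence in Section~\ref{sec:Lefschetz} should be compared with Murasugi's congruence for periodic knots~\cite{Murasugi}, which holds modulo $p$ when the period is a power of the prime $p$. The Smith-type inequalities in Floer homology~\cite{Hendricks,HLL,LM} likewise concern groups of prime power order. Our hypothesis on the dimension is what allows arbitrary $n$. Lefschetz numbers of covering transformations have been studied in monopole Floer homology by Lin, Ruberman and Saveliev~\cite{LRS}, and nice Heegaard diagrams were lifted to cyclic covers by Levine~\cite{Levine}.

We do not prove the stronger assertions of~\cite[Conjecture 2.11]{BGH}, concerning left-orderability and taut foliations. Left-orderability is known when there is an essential torus which is not a Heegaard surface~\cite[Theorem 2.12]{BGH}. Nor do we treat the more general cyclic covers in which different meridians have different images in $\Z/n\Z$.

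\section{L-space fillings and torsion}
\label{sec:Fillings}

In this section we collect the results which we need from the literature. Ordinary homology is taken with integer coefficients.

\subsection{Detected slopes}

Let $X$ be a compact, connected, oriented three-manifold whose boundary is a torus. Let $\Lint(X)$ be the interior, in the set of rational slopes on $\partial X$, of the set of slopes whose Dehn fillings are L-spaces. Following~\cite{BGH}, we say that a rational slope is {\em detected} if it does not lie in $\Lint(X)$. If $\Lint(X)$ is non-empty, then $X$ is a rational homology solid torus, and so $H_2(X)=0$. The rational longitude of a rational homology solid torus is always detected.

A {\em knot manifold} is such an $X$ which is irreducible and has incompressible boundary.

\begin{theorem}[{\cite[Theorem 13]{HRW}; see also \cite[Theorem 1.1]{BGH}}]
\label{thm:Gluing}
Let $Y=X_1\cup X_2$ be the union of two knot manifolds along their boundaries. If some rational slope is detected in both $X_1$ and $X_2$, then $Y$ is not an L-space.
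\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3(1)]{BGH}}]
\label{thm:DistanceOne}
Let $X$ be a knot manifold which is a rational homology solid torus, and suppose that its longitude is integrally null-homologous. Then each slope at distance one from the longitude is detected.
\end{theorem}

\subsection{Euler characteristics}

The sutured Floer homology $\SFH(M,\gamma)$ of a balanced sutured manifold~\cite{Juhasz} splits according to $\SpinC$ structures. These form an affine space for $H^2(M,\partial M)\cong H_1(M)$. The Euler characteristic in a given $\SpinC$ structure is the signed count of the corresponding generators in any Heegaard diagram. After choosing an origin and an overall sign, we view it as a finitely supported function $\chi\colon H_1(M)\to\Z$, or equivalently as an element of $\Z[H_1(M)]$.

Let $X$ be a rational homology solid torus, and fix a non-zero homomorphism $\varphi\colon H_1(X)\to\Z$. We use the same symbol for a class in $H_1(\partial X)$ and for its image in $H_1(X)$. For a primitive class $\alpha\in H_1(\partial X)$, let $\gamma_\alpha$ consist of two oppositely oriented sutures of slope $\alpha$. Then $\SFH(X,\gamma_\alpha)$ is the knot Floer homology of the core of the filling $X(\alpha)$. Let $\chi_\alpha$ be its Euler characteristic.

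We use two facts from~\cite{RR}. For the first, see also~\cite{FJR}. For the second with coefficients in $\F$, see also~\cite{HRW} and~\cite[Section 4.1]{BGH}.
\begin{enumerate}
\item Up to sign and translation, $\chi_\alpha=(1-[\alpha])\cdot\tau(X)$. Here $\tau(X)$ is Turaev's torsion, expanded as a Laurent series on whose support $\varphi$ is bounded below.
\item If the slope of $\alpha$ is in $\Lint(X)$, then the core of $X(\alpha)$ is Floer simple, i.e.\ $\dim\SFH(X,\gamma_\alpha)=|H_1(X(\alpha))|$.
\end{enumerate}
They have the following consequence, which is implicit in~\cite{RR}.

\begin{lemma}
\label{lemma:Convex}
Let $\alpha,\delta\in H_1(\partial X)$ be classes on which $\varphi$ is positive and whose slopes lie in $\Lint(X)$, with $\alpha$ primitive. Then $\chi_\alpha$ is, up to sign, the indicator function of a set with $\dim\SFH(X,\gamma_\alpha)$ elements. Moreover, if this set contains $y$ and $y+j\delta$ for some $j\geq 1$, then it contains $y+\delta$.
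\end{lemma}

\begin{proof}
The sum of $\chi_\alpha$ over a coset of $\Z\alpha$ is the Euler characteristic of $\HFa(X(\alpha))$ in one $\SpinC$ structure. With a suitable overall sign, it is therefore $1$ for every coset~\cite[Proposition 5.1]{OS}. By Fact~(2), the dimension of $\SFH(X,\gamma_\alpha)$ is the number of cosets. So each coset contributes exactly one dimension, which proves the first assertion.

By Fact~(1), the torsion is $\sum_{i\geq 0}[\alpha]^i\chi_\alpha$, up to sign and translation. This is the indicator function of a set $S$ with $S+\alpha\subset S$, and $\supp\chi_\alpha=S\setminus(S+\alpha)$. The same argument, applied to the primitive class of which $\delta$ is a positive multiple, shows that $S+\delta\subset S$.

Suppose now that $y$ and $y+j\delta$ lie in $S\setminus(S+\alpha)$. Then $y+\delta\in S$. If $y+\delta$ were in $S+\alpha$, then $y+j\delta$ would be in $S+\alpha$ as well.
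\end{proof}

\section{Large surgeries}
\label{sec:Surgeries}

Let $(M,\gamma)$ be a connected, balanced sutured manifold with $H_2(M)=0$. Let $C$ be an oriented link in its interior with $r\geq 1$ components, with meridians $\mu_j$ and chosen longitudes $\lambda_j$. Let $M_N$ be obtained by surgery on $C$ along the slopes $\lambda_j+N\mu_j$. Write $\chi$ and $\chi_N$ for the Euler characteristics of $\SFH(M,\gamma)$ and $\SFH(M_N,\gamma)$. We consider large $N$, and the constants implicit in the notation $O(\cdot)$ may depend on everything except $N$.

Our aim is to prove the following:

\begin{prop}
\label{prop:AlmostSimple}
Suppose that $\chi$ is the indicator function of a set with $\dim\SFH(M,\gamma)$ elements. Then $\dim\SFH(M_N,\gamma,\spinc)\leq 1$ for all but $O(N^{r-1})$ of the $\SpinC$ structures $\spinc$.
\end{prop}

We first describe $\chi_N$. Write $H=H_1(M)$, $H^\circ=H_1(M-C)$ and $H_N=H_1(M_N)$. Since $H_2(M)=0$, there is an exact sequence
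$$0\longrightarrow\Z\langle\mu_1,\dots,\mu_r\rangle\longrightarrow H^\circ\longrightarrow H\longrightarrow 0,$$
in which the first group is free of rank $r$. Thus there is a homomorphism $\theta\colon H^\circ\to\Q^r$ taking the $\mu_j$ to the standard basis. Applying $\theta$, we see that the classes $\lambda_j+N\mu_j$ are linearly independent for large $N$. So $M_N$ and $M$ have the same first Betti number. They also have the same non-empty boundary, and hence $H_2(M_N)=0$.

Write $\bar d\in H$ and $[d]\in H_N$ for the images of a class $d\in H^\circ$. Choose a set-theoretic section $\sigma\colon H\to H^\circ$, and define
$$q_N\colon H\times\Z^r\longrightarrow H_N,\qquad q_N(y,l)=\Big[\sigma(y)+\sum_j l_j\mu_j\Big].$$
For $y\in H$ and $d\in H^\circ$, there is a vector $c=c(y,d)\in\Z^r$, independent of $N$ and $l$, with
\begin{equation}
\label{eq:Shift}
q_N(y,l)+[d]=q_N(y+\bar d,\,l+c).
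\end{equation}
Let $B_N=\{0,\dots,N-1\}^r$.

\begin{lemma}
\label{lemma:Euler}
Let $E\subset H$ be a finite set containing $\supp\chi$. For a suitable normalization of $\chi_N$, there is a subset $Z_N\subset E\times B_N$, omitting only $O(N^{r-1})$ pairs, with the following properties:
\begin{enumerate}
\item $q_N$ is injective on $Z_N$;
\item $\chi_N(q_N(y,l))=\chi(y)$ for all $(y,l)\in Z_N$;
\item all but $O(N^{r-1})$ points of $\supp\chi_N$ lie in $q_N(Z_N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a Heegaard diagram for $(M,\gamma)$ adapted to $C$, as in~\cite[Section 4]{GW}. Thus $\beta_1,\dots,\beta_r$ represent the meridians. The longitudes are represented by disjoint curves $\lambda_j$ on the Heegaard surface, where $\lambda_j$ meets $\beta_j$ once and misses the other $\beta$-curves. The group $H^\circ$ is the first homology of the surface modulo all of the attaching circles other than $\beta_1,\dots,\beta_r$.

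Fix one generator, and join it to each generator $\x$ by arcs in the $\alpha$- and $\beta$-curves which avoid the points $\lambda_j\cap\beta_j$. This gives classes $a(\x)\in H^\circ$. After translating them all by one element, we can assume that $\chi(y)$ is the signed count of those $\x$ with $\overline{a(\x)}=y$.

A diagram for $M_N$ is obtained by replacing each $\beta_j$, $j\leq r$, by the curve which follows $\lambda_j$ and winds $N$ times around a thin annulus about $\beta_j$. Consider the generators whose coordinates on these $r$ curves all lie in the annuli. They are indexed by pairs $(\x,l)$ with $l\in B_N$, where $l_j$ records the turn of the $j^{th}$ spiral. Number the turns in the appropriate direction. Then $(\x,l)$ has the sign of $\x$, and it lies in the $\SpinC$ structure $[a(\x)+\sum l_j\mu_j]$, up to an overall sign and translation. There are only $O(N^{r-1})$ other generators.

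Replacing $a(\x)$ by $\sigma(\overline{a(\x)})$ translates the box $B_N$ by a fixed vector, and so affects $O(N^{r-1})$ terms of the count. Hence, in $\Z[H_N]$,
\begin{equation}
\label{eq:MainTerm}
\chi_N=\sum_{(y,l)\in E\times B_N}\chi(y)\cdot q_N(y,l)+R_N,
\end{equation}
where $R_N$ is supported on $O(N^{r-1})$ points.

Suppose that two pairs in $E\times B_N$ satisfy $q_N(y,l)=q_N(y',l')$. Then
$$\sigma(y)-\sigma(y')+\sum_j(l_j-l'_j)\mu_j=\sum_j k_j(\lambda_j+N\mu_j)$$
for some $k\in\Z^r$. Apply $\theta$ and take the maximum norm. We obtain a constant $c_0$ with
$$\|l-l'\|+c_0\geq (N-c_0)\|k\|.$$
If every coordinate of $l$ lies between $2c_0$ and $N-1-2c_0$, then $\|l-l'\|\leq N-1-2c_0$. This forces $k=0$, and hence $(y,l)=(y',l')$.

Let $Z_N$ be the set of pairs for which $l$ satisfies this condition and $q_N(y,l)\notin\supp R_N$. The three properties now follow from Equation~\eqref{eq:MainTerm}.
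\end{proof}

\noindent{\bf Proof of Proposition~\ref{prop:AlmostSimple}.}
Let $D=\dim\SFH(M,\gamma)$. We use the surgery exact sequence of~\cite[Theorem 9.16]{OS}, in its form for sutured manifolds~\cite[Section 4]{GW}. Fix the fillings on all components of $C$ but the $j^{th}$. The sequence relates the fillings along $\mu_j$, $\lambda_j+i\mu_j$ and $\lambda_j+(i+1)\mu_j$. So the dimension for $\lambda_j+N\mu_j$ is at most the dimension for $\lambda_j$ plus $N$ times the dimension for $\mu_j$.

For $J\subset\{1,\dots,r\}$, let $M^J$ be obtained from $M$ by $\lambda_j$-surgery on the components with $j\in J$. Applying the above inequality to each component in turn, we obtain
$$\dim\SFH(M_N,\gamma)\leq\sum_J N^{r-|J|}\dim\SFH(M^J,\gamma)=DN^r+O(N^{r-1}).$$
On the other hand, Lemma~\ref{lemma:Euler} provides $DN^r-O(N^{r-1})$ distinct $\SpinC$ structures in which the Euler characteristic, and hence the homology, is non-zero. So only $O(N^{r-1})$ of the summands can have dimension two or more.
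\qed

\section{A fixed point formula}
\label{sec:Lefschetz}

Let $\pi\colon(\wt M,\wt\gamma)\to(M,\gamma)$ be an unbranched, finite cyclic covering of connected, balanced sutured manifolds. Pulling back vector fields gives a map $\pi^*$ on $\SpinC$ structures. Under Poincar\'e duality, pull-back in cohomology corresponds to the transfer $\tr\colon H_1(M)\to H_1(\wt M)$. Thus $\pi^*(\spinc+h)=\pi^*\spinc+\tr h$.

\begin{prop}
\label{prop:Lefschetz}
Suppose that $H_2(\wt M)=0$. Then $\pi^*$ is injective. Moreover, if $\spinc$ is a $\SpinC$ structure on $(M,\gamma)$ with $\dim\SFH(\wt M,\wt\gamma,\pi^*\spinc)\leq 1$, then
$$\chi\big(\SFH(\wt M,\wt\gamma,\pi^*\spinc)\big)\equiv\chi\big(\SFH(M,\gamma,\spinc)\big)\pmod 2.$$
\end{prop}

\begin{proof}
Let $G$ be the covering group. The groups $H^0(\wt M,\partial\wt M)$ and $H^1(\wt M,\partial\wt M)\cong H_2(\wt M)$ vanish. So the Cartan--Leray spectral sequence identifies $H^2(M,\partial M)$ with $H^2(\wt M,\partial\wt M)^G$. In particular, $\pi^*$ is injective.

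Recall that a balanced diagram is {\em nice} if each region disjoint from the boundary is a bigon or a square. Every balanced sutured manifold has a nice diagram. In an admissible nice diagram, the differential over $\F$ counts empty embedded bigons and squares; see~\cite{SW} and~\cite[Sections 6 and 7]{JuhaszDecomp}.

Choose a nice diagram for $(M,\gamma)$. Each attaching circle bounds a disk in $M$, and so it lifts to $|G|$ disjoint circles. The preimage of the diagram is therefore a nice diagram for $(\wt M,\wt\gamma)$. It is admissible, since $H_2(\wt M)=0$. Since the differential is given by the above combinatorial rule, $G$ acts on the chain complex by permuting its generators. This action preserves the summand $\mathcal C$ belonging to the invariant $\SpinC$ structure $\pi^*\spinc$.

Let $g$ generate $G$. A generator is fixed by $g$ if and only if it is the full preimage of a generator $\x$ downstairs, and its $\SpinC$ structure is then the pull-back of that of $\x$. Since $\pi^*$ is injective, the trace of $g$ on $\mathcal C$ is the number of generators downstairs which represent $\spinc$. Modulo two, this is the right-hand side of the congruence.

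Next, consider the invariant filtration $\operatorname{Im}\partial\subset\operatorname{Ker}\partial\subset\mathcal C$. Two of its three quotients are isomorphic, so over $\F$ the trace of $g$ on $\mathcal C$ equals its trace on the homology. An automorphism of an $\F$-vector space of dimension at most one is the identity. So this trace is the dimension of the homology, which agrees modulo two with the left-hand side.
\end{proof}

\section{Slopes on branched covers}
\label{sec:Slopes}

In this section we prove Theorem~\ref{thm:Slope}, keeping the notation in which it was stated. Let $\psi$ be the reduction of $\Psi$ modulo $n$. Let $L_1,\dots,L_r$ be the components of $L$, and let $\wt L_j\subset X$ be their preimages, each of which is a single circle.

Let $\varphi\colon H_1(V)\to\Z$ be the isomorphism with $\varphi(m)=1$. We also write $\varphi$ for its composite with $H_1(X)\to H_1(V)$. Set
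$$\beta=um-v\ell,\qquad e=k\ell-m,\qquad b=(n-1)u-n.$$
Thus $\delta=(n-1)\beta+ne$, $\varphi(e)=-1$, and $\varphi(\delta)=b>0$. Since $\partial X$ is connected, the transfer $H_1(\partial V)\to H_1(\partial X)$ is multiplication by $n$.

The class $\beta$ enters through the following observation.

\begin{lemma}
\label{lemma:BranchClass}
There is a sign $\epsilon=\pm 1$ with $\sum_j[\wt L_j]=\epsilon\beta$ in $H_1(X)$.
\end{lemma}

\begin{proof}
Choose an oriented surface in the exterior of $L$ which is dual to $\Psi$ and meets each boundary torus in parallel curves. Since $\Psi$ is $1$ on each meridian, the surface meets the torus about $L_j$ in a longitude, and it meets $\partial V$ in curves of total class $\pm\beta$. The homomorphism $\Psi$ vanishes on loops in the surface, so the surface lifts homeomorphically to the cover. The lift provides the required homology.
\end{proof}

Suppose, for a contradiction, that the slope of $\delta$ lies in $\Lint(X)$. In particular, $H_2(X)=0$.

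\subsection{The choice of sutures}

Write the Alexander polynomial of $V$ as $\Delta(t)=\sum_{i=0}^{p}a_it^i$. Since $\Delta(1)=\pm 1$, there is a least index $y_0$ for which $a_{y_0}$ is odd. Fix an integer $K\geq 1$ with $Kb\geq p$.

Let $\delta_0\in H_1(\partial V)$ be the primitive class of which $\delta$ is a positive multiple, and complete it to a basis $\delta_0,\nu$. The elements $\psi(\delta_0)$ and $\psi(\nu)$ generate $\Z/n\Z$. After adding a multiple of $\delta_0$ to $\nu$, we can therefore assume that $\psi(\nu)$ is itself a generator.

For a large integer $i$, let $\alpha_0=\nu+in\delta_0$. This is a primitive class on which $\psi$ has order $n$. So $\alpha=n\alpha_0$ is primitive in $H_1(\partial X)$, and the sutures $\gamma_\alpha$ are the preimage of the sutures $\gamma_{\alpha_0}$. As $i$ grows, the slope of $\alpha$ tends to the slope of $\delta$. We fix $i$ so large that the slope of $\alpha$ lies in $\Lint(X)$ and $A=\varphi(\alpha_0)>p+Kb$.

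Let $\wt\chi$ be the Euler characteristic of $\SFH(X,\gamma_\alpha)$. By Lemma~\ref{lemma:Convex}, it satisfies the hypothesis of Proposition~\ref{prop:AlmostSimple}. Moreover, there is no $y\in H_1(X)$ for which
\begin{equation}
\label{eq:Forbidden}
\wt\chi(y)\ \text{is odd},\qquad \wt\chi(y+\delta)\ \text{is even},\qquad \wt\chi(y+nK\delta)\ \text{is odd}.
\end{equation}

Let $\chi$ be the Euler characteristic of $\SFH(V,\gamma_{\alpha_0})$. Since $\tau(V)=\Delta(t)/(1-t)$, we have $\chi=\Delta(t)(1+t+\dots+t^{A-1})$. Identify $H_1(V)$ with $\Z$ by means of $\varphi$. Then $\chi(y)=\sum_{j\leq y}a_j$ for $y<A$, and our choices give that
\begin{equation}
\label{eq:Pattern}
\chi(y_0)\ \text{is odd},\qquad \chi(y_0-1)\ \text{is even},\qquad \chi(y_0+Kb)\ \text{is odd}.
\end{equation}
We shall transport~\eqref{eq:Pattern} to the cover, where it will contradict~\eqref{eq:Forbidden}.

\subsection{Making the action free}

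Let $\mu_j$ be the meridian of $L_j$. Since $\psi(\mu_j)=1$, we can choose a longitude $\lambda_j$ with $\psi(\lambda_j)=0$. The meridian $\wt\mu_j$ of $\wt L_j$ is the full preimage of $\mu_j$, and $\lambda_j$ lifts to a longitude $\wt\lambda_j$ of $\wt L_j$.

Let $V_{nN}$ be obtained from $V$ by surgery along the slopes $\lambda_j+nN\mu_j$. Let $X_N$ be obtained from $X$ by surgery along the slopes $\wt\lambda_j+N\wt\mu_j$. The former slopes lift to the latter. So the covering of link exteriors extends to an {\em unbranched} cyclic covering
$$\pi\colon(X_N,\gamma_\alpha)\longrightarrow(V_{nN},\gamma_{\alpha_0}).$$
For large $N$ we have $H_2(X_N)=0$, as we saw in Section~\ref{sec:Surgeries}. Write $\wt\chi_N$ and $\chi_{nN}$ for the two Euler characteristics.

Consider the classes
$$\eta=e-\epsilon(n-1)N\sum_j\mu_j\qquad\text{and}\qquad\eta'=K\delta$$
in $H_1(V_{nN})$, where $e$ and $\delta$ are regarded as classes on $\partial V$. Although $\eta$ depends on $N$, its transfer comes from a fixed class:

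\begin{lemma}
\label{lemma:Transfer}
There are classes $d,d'\in H_1(X-\wt L)$, independent of $N$, whose images in $H_1(X_N)$ are $\tr\eta$ and $\tr\eta'$, and whose images in $H_1(X)$ are $\delta$ and $nK\delta$.
\end{lemma}

\begin{proof}
We have $\tr\mu_j=\wt\mu_j$, and $N\wt\mu_j=-\wt\lambda_j$ in $H_1(X_N)$. So we can take
$$d=ne+\epsilon(n-1)\sum_j\wt\lambda_j,\qquad d'=nK\delta.$$
By Lemma~\ref{lemma:BranchClass}, the image of $d$ in $H_1(X)$ is $ne+(n-1)\beta=\delta$.
\end{proof}

\begin{lemma}
\label{lemma:Downstairs}
There are at least $N^r-O(N^{r-1})$ classes $h\in H_1(V_{nN})$ for which $\chi_{nN}(h)$ is odd, $\chi_{nN}(h+\eta)$ is even, and $\chi_{nN}(h+\eta')$ is odd.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma:Euler} to the link $L\subset V$, with $nN$ in place of $N$. Take $E$ to contain $\supp\chi$ and the three points appearing in~\eqref{eq:Pattern}. Let $\mathbf 1=(1,\dots,1)$. By Equation~\eqref{eq:Shift}, there are fixed vectors $c,c'\in\Z^r$ such that, for $h=q_{nN}(y_0,l)$,
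\begin{align*}
h+\eta&=q_{nN}\big(y_0-1,\ l+c-\epsilon(n-1)N\,\mathbf 1\big),\\
h+\eta'&=q_{nN}\big(y_0+Kb,\ l+c'\big).
\end{align*}
There are exactly $N^r$ vectors $l\in B_{nN}$ for which $l-\epsilon(n-1)N\,\mathbf 1$ also lies in $B_{nN}$. For all but $O(N^{r-1})$ of them, the three pairs representing $h$, $h+\eta$ and $h+\eta'$ lie in $Z_{nN}$. These vectors give distinct classes $h$, which have the required parities by~\eqref{eq:Pattern}.
\end{proof}

\begin{lemma}
\label{lemma:Upstairs}
There are only $O(N^{r-1})$ classes $h\in H_1(X_N)$ for which $\wt\chi_N(h)$ is odd, $\wt\chi_N(h+\tr\eta)$ is even, and $\wt\chi_N(h+\tr\eta')$ is odd.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma:Euler} to the link $\wt L\subset X$. Take $E$ to be the union of $\supp\wt\chi$ with its translates by $\delta$ and $nK\delta$. With $O(N^{r-1})$ exceptions, a class $h$ with $\wt\chi_N(h)$ odd has the form $q_N(y,l)$, where $(y,l)\in Z_N$ and $y\in\supp\wt\chi$. By Lemma~\ref{lemma:Transfer} and Equation~\eqref{eq:Shift},
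\begin{align*}
h+\tr\eta&=q_N\big(y+\delta,\ l+c(y,d)\big),\\
h+\tr\eta'&=q_N\big(y+nK\delta,\ l+c(y,d')\big).
\end{align*}
With $O(N^{r-1})$ further exceptions, these two pairs also lie in $Z_N$. The three values of $\wt\chi_N$ are then $\wt\chi(y)$, $\wt\chi(y+\delta)$ and $\wt\chi(y+nK\delta)$. These cannot have the parities listed in~\eqref{eq:Forbidden}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:Slope}.}
Lemma~\ref{lemma:Downstairs} gives $N^r-O(N^{r-1})$ distinct $\SpinC$ structures $\spinc$ on $V_{nN}$ such that the Euler characteristics at $\spinc$, $\spinc+\eta$ and $\spinc+\eta'$ are odd, even and odd respectively. By Proposition~\ref{prop:Lefschetz}, their pull-backs to $X_N$ are distinct.

By Proposition~\ref{prop:AlmostSimple}, for all but $O(N^{r-1})$ of these $\spinc$, the Floer homology of $(X_N,\gamma_\alpha)$ has dimension at most one in each of
$$\pi^*\spinc,\qquad\pi^*\spinc+\tr\eta,\qquad\pi^*\spinc+\tr\eta'.$$
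Proposition~\ref{prop:Lefschetz} then shows that the Euler characteristics in these three $\SpinC$ structures are again odd, even and odd. For large $N$, this contradicts Lemma~\ref{lemma:Upstairs}.
\qed

\section{Toroidal links}
\label{sec:Applications}

We now prove the results on links stated in the introduction.

Let $L\subset W$ be as in Theorem~\ref{thm:Main}, and let $T$ be an essential torus in its exterior. It divides $W$ into integer homology solid tori $V_1$ and $V_2$. If one of these is disjoint from $L$, then it is a companion manifold in the sense of~\cite{BGH}, and the theorem is~\cite[Theorem 2.10]{BGH}. So we assume that both of them meet $L$. Their preimages $X_1$ and $X_2$ in $Y=\Sigma_n(L)$ are then connected.

\begin{lemma}
\label{lemma:Incompressible}
The manifold $Y$ is irreducible, and the preimage of $T$ is incompressible.
\end{lemma}

\begin{proof}
This is a standard application of the equivariant sphere and loop theorems~\cite{MSY,MY}; compare~\cite[Section 10]{BGH}. If $Y$ were reducible, then some essential sphere would cover a sphere in $W$ meeting $L$ in zero or two points. Since $L$ is prime, the latter sphere bounds a ball whose preimage is a union of balls. This is a contradiction.

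If the preimage of $T$ were compressible, then $T$ would have a compressing disk, say in $V_1$, which meets $L$ at most once. Since $T$ is incompressible in the exterior of $L$, the disk meets $L$ exactly once. Compressing $T$ along it gives a sphere which meets $L$ twice, and so bounds a ball meeting $L$ in an unknotted arc. This ball cannot be the side containing $V_2$, since $V_2$ contains a closed component of $L$. So $V_1$ is a tubular neighborhood of a component of $L$, and contains no other component. Thus $T$ is boundary-parallel, which is again a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:Main}.}
Suppose that $Y$ is an L-space. Then $b_1(Y)=0$. Since $X_1$ and $X_2$ are connected, the preimage of $T$ is a single torus $\wt T$. It follows that the $X_i$ are rational homology solid tori, and by Lemma~\ref{lemma:Incompressible} they are knot manifolds. According to Theorem~\ref{thm:Gluing}, it suffices to find a slope on $\wt T$ which is detected in both.

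Let $m_i\subset T$ be a simple closed curve which bounds a surface $F_i$ in $V_i$. The classes $m_1,m_2$ form a basis for $H_1(T)$. Let $\Psi$ denote the total linking number with $L$, and orient the $m_i$ so that $u=\Psi(m_1)$ and $v=\Psi(m_2)$ are non-negative. Since $\wt T$ is connected, we have $\gcd(u,v,n)=1$, and
$$H_1(\wt T)=\{am_1+bm_2\mid au+bv\equiv 0\pmod n\}.$$
The intersection number on $\wt T$ of two such classes is their intersection number on $T$ divided by $n$.

Make $F_i$ transverse to $L$. Its preimage shows that the rational longitude of $X_i$ has the slope of $m_i$. If $\gcd(u,n)=1$, then the preimage of $F_1$ has connected boundary, so the longitude $nm_1$ of $X_1$ is integrally null-homologous. In this case, Theorem~\ref{thm:DistanceOne} gives the following:
\begin{equation}
\label{eq:DistanceOne}
\text{each class $am_1\pm m_2\in H_1(\wt T)$ is detected in $X_1$.}
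\end{equation}
The same holds with the roles of the two sides exchanged.

Suppose first that $v=0$. Then $\gcd(u,n)=1$ and $m_2\in H_1(\wt T)$. This class is detected in $X_1$ by~\eqref{eq:DistanceOne}, and it is detected in $X_2$ because it is the longitude. The case where $u=0$ is symmetric.

Suppose now that $u,v\geq 1$, and consider
\begin{align*}
\delta&=(n-1)(um_2-vm_1)+n(m_1-m_2)\\
&=\big(n-(n-1)v\big)m_1+\big((n-1)u-n\big)m_2\ \in H_1(\wt T).
\end{align*}
We claim that $\delta$ is non-zero, and that its slope is detected in $X_1$. There are three cases.
\begin{itemize}
\item If $u=1$, then the coefficient of $m_2$ is $-1$, and~\eqref{eq:DistanceOne} applies.
\item If $u=n=2$, then $v$ is odd, and $\delta=(2-v)m_1$ is a non-zero multiple of the longitude of $X_1$.
\item In all other cases, $(n-1)u>n$. Then Theorem~\ref{thm:Slope} applies to $V_1$, with $\ell=m_1$, $m=m_2$ and $k=1$.
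\end{itemize}
Exchanging the two sides exchanges $m_1$ with $m_2$ and $u$ with $v$, and so replaces $\delta$ by $-\delta$. Hence the same slope is detected in $X_2$, and $Y$ is not an L-space.
\qed

\medskip
\noindent{\bf Proof of Corollary~\ref{cor:ADE}.}
By Theorem~\ref{thm:Main}, the link $L$ is not toroidal. By Thurston's hyperbolization theorem, its exterior is therefore hyperbolic or Seifert fibered. In the second case, \cite[Theorem 1.1]{BGHSeifert} states that no cyclic branched cover of $L$ is an L-space unless $L$ is an $ADE$ link, up to orientations and mirror image.
\qed

\end{document}
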